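\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}

\title{\textbf{Removing the exponential factor from the unidirectional principle for high-dimensional sparse grid methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The unidirectional principle applies a tensor product operator on a $d$-dimensional sparse grid with $N$ unknowns in $O(2^dN)$ operations. We show that $O(d^2N)$ operations suffice, on every downward closed set of levels and with a constant independent of $d$. The algorithm is exact, and it assumes only that the one-dimensional matrices can be applied at linear cost on each level. If they can also be inverted at linear cost, both the product and its inverse take $O(dN)$ operations. The proof expresses triangular factors through Galerkin projections, so that the factors are applied without being formed, and treats singular matrices by a formal shift. For locally adaptive grids the answer is different: every algorithm made of one-dimensional sweeps needs $2^{d-1}$ sweeps in the worst case, so the classical recursion is optimal there up to a factor of three.
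\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the cost, in arbitrary dimension $d$, of the basic operation of sparse grid methods:
\begin{equation}\label{eq:product}
    v\longmapsto P_\Lambda(A_1\otimes\cdots\otimes A_d)\,v,
    \qquad v\in\cS_\Lambda.
\end{equation}
Here the $A_\ell$ are one-dimensional matrices in a hierarchical basis, $\cS_\Lambda$ is a sparse grid space with $N$ unknowns, and $P_\Lambda$ discards the coefficients outside that space.

Sparse grid Galerkin methods go back to Zenger \cite{zenger}; see \cite{bg} for a survey. For mesh size $h$ they use $O(h^{-1}|\log h|^{d-1})$ unknowns in place of $O(h^{-d})$. Their matrices, however, have far more than $O(N)$ nonzero entries, because thin basis functions of different orientations overlap. The saving in unknowns becomes a saving in work only if \eqref{eq:product} is evaluated without assembling the matrix.

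On a full grid, one applies the factors $A_\ell$ one after another. On a sparse grid this gives a wrong answer, since intermediate results leave $\cS_\Lambda$ and later return to it. The unidirectional principle of Balder and Zenger \cite{bz} and Bungartz \cite{bungartz} repairs this by splitting each factor into a sum of two triangular parts. It has been extended to general local operators and adaptive grids \cite{zeiser,ks} and to spectral methods \cite{sy}. It is also used in sparse grid discontinuous Galerkin (DG) methods \cite{hc}, and a related recursion is used in kernel interpolation \cite{ysm}. Each splitting doubles the work, and the resulting bound is
\begin{equation}\label{eq:old}
    O(2^dN).
\end{equation}

Two ways of avoiding the factor $2^d$ are known. The first uses orthogonal or semi-orthogonal bases, in which mass matrices with constant coefficients do not couple different levels \cite{feuer}. It does not cover general factors $A_\ell$. The second replaces the sum of triangular parts by a product $A_\ell=L_\ell U_\ell$. It underlies the sparse grid Fourier transform \cite{hallatschek}, has been used for pruned bases in quantum dynamics \cite{wc}, and was formulated in general by Holzm\"uller and Pfl\"uger \cite{hp}, whose work is the closest to ours. This approach meets two difficulties. The factorization need not exist, for example for advection matrices or coefficients that change sign. When it exists, its factors are in general dense, and applying them as matrices costs at least of order $h^{-2}$. As far as we know, it has been open whether \eqref{eq:product} can be computed, for general operators, at a cost that is both linear in $N$ and polynomial in $d$.

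We answer this question with three results.

First, for every downward closed set of levels, \eqref{eq:product} can be computed exactly in
\begin{equation}\label{eq:new}
    O(d^2N)
\end{equation}
operations (Theorem~\ref{thm:main}). This covers regular, anisotropic and dimension-adaptive sparse grids. The algorithm accesses $A_\ell$ only through one-dimensional matrix--vector products, and needs no symmetry, invertibility or locality.

Second, if all but $s$ of the factors also have linear-cost solvers, the count drops to $O(d(s+1)N)$. For hierarchical hat functions and a positive product coefficient, the mass matrix, its inverse and the whole stiffness matrix can each be applied in $O(dN)$ operations (Corollary~\ref{cor:elliptic}).

Third, we show that the restriction to sets of levels matters. On locally adaptive grids, the number of one-dimensional sweeps needed for the mass matrix is, in the worst case, between $2^{d-1}$ and $3\cdot2^{d-1}-2$ (Theorem~\ref{thm:sweeps}). For unrestricted algorithms on such grids we prove only a reduction from the orthogonal vectors problem (Theorem~\ref{thm:ov}).

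The upper bounds combine the triangular factorization of \cite{wc,hp} with two further tools. Differences of Galerkin projections give an operator-adapted multilevel decomposition, as in \cite{owhadi}, and we use them to apply the dense factors at linear cost. Passing to truncated power series is Strassen's device for avoiding divisions \cite{strassen}, and we use it to make the factorization exist. For families of subsets, which correspond to two levels with one unknown each, a bound of the same type was obtained for the intersection transform in \cite{bhkk}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:2d} proves the one-dimensional identities and describes the algorithm in two dimensions, and Section~\ref{sec:d} treats arbitrary dimensions. Locally adaptive grids are the subject of Section~\ref{sec:adaptive}. Examples and concluding remarks follow in Sections~\ref{sec:examples} and~\ref{sec:conclusions}.

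\section{Preliminaries}\label{sec:prelim}

We first state the assumptions on the one-dimensional matrices and then recall the slice structure of sparse grids. Except in Section~\ref{sec:ov}, cost means the number of real arithmetic operations.

\subsection{Hierarchical bases}

Consider a one-dimensional basis whose functions are grouped into levels $0,\ldots,J$, and let $n_m$ be the number of functions of level at most $m$. We assume throughout that
\begin{equation}\label{eq:growth}
    \sum_{j=0}^m n_j\leq\gamma\, n_m,\qquad 0\leq m\leq J.
\end{equation}
Hierarchical hat functions have $n_m=2^{m+1}-1$, and multiwavelets of degree $k$ have $n_m=(k+1)2^m$. In both cases one can take $\gamma=2$.

We work with coefficient vectors over a commutative ring $R$, which will be $\R$ or
\[
    R_s:=\R[t]/(t^{s+1}).
\]
Let $V_m$ be the set of vectors supported on levels at most $m$, and let $P_m$ be the coordinate projection onto $V_m$. Put $P_{-1}:=0$ and $Q_m:=P_m-P_{m-1}$. The \emph{section} of a matrix $A$ at level $m$ is
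\[
    A^{(m)}:=P_mA\big|_{V_m}.
\]
A matrix $T$ is \emph{upper triangular} if $TP_m=P_mTP_m$ for all $m$, and \emph{lower triangular} if $P_mT=P_mTP_m$ for all $m$. Thus an upper triangular matrix never raises the level, and a lower triangular matrix never lowers it.

\begin{definition}[Fast and solvable matrices]\label{def:fast}
Fix $\kappa\geq1$. A real matrix $A$ is \emph{fast} if, for every $m$, a product with $A^{(m)}$ costs at most $\kappa n_m$. It is \emph{solvable} if, in addition, every $A^{(m)}$ is invertible and a system with this matrix can be solved at cost at most $\kappa n_m$.
\end{definition}

\begin{example}\label{ex:fast}
Let $A$ be the Galerkin matrix, in the hierarchical hat basis, of a differential operator of order at most two with variable coefficients. Then $A^{(m)}=T_m^{\mathsf T}\widehat A_mT_m$. Here $\widehat A_m$ is the tridiagonal matrix in the nodal basis, whose entries we regard as given, and $T_m$ is the change of basis. The matrices $T_m^{\pm1}$ and their transposes can be applied at cost $O(n_m)$. Hence $A$ is fast with an absolute constant $\kappa$, and it is solvable if it is symmetric positive definite.

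In the same way, DG matrices in a multiwavelet basis are fast, with $\kappa$ depending on the degree. Matrices of a kernel $k(x-y)$ on nested dyadic grids have Toeplitz sections up to a permutation, so they are fast with $\kappa=O(\log n_J)$.
\end{example}

\subsection{Sparse grid spaces and sweeps}

Take one such basis in each of the $d$ directions, with common constants $\gamma$ and $\kappa$. A finite set $\Lambda\subset\mathbb N_0^d$ of levels is \emph{downward closed} if it contains, with each $\boldsymbol p$, every $\boldsymbol q\in\mathbb N_0^d$ with $\boldsymbol q\leq\boldsymbol p$ componentwise. Let $\cS_\Lambda$ be the space of coefficient tensors supported on these levels. We write $N_\Lambda$ for its dimension and $P_\Lambda$ for the coordinate projection onto it. The level $J$ is always taken large enough for the sets under consideration.

A \emph{slice} in direction $\ell$ is the set of unknowns of $\cS_\Lambda$ obtained by fixing one basis function in each of the other directions. By downward closedness, every nonempty slice is a complete copy of some $V_m$; see, for example, \cite[Section~5.1]{huang}. For a matrix $T$ in direction $\ell$, set
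\[
    T^{[\ell]}:=I\otimes\cdots\otimes T\otimes\cdots\otimes I,
    \qquad
    T^{[\ell]}_\Lambda:=P_\Lambda T^{[\ell]}P_\Lambda.
\]
We call $T^{[\ell]}_\Lambda$ a \emph{sweep}. The following facts are standard \cite{hp}.

\begin{lemma}\label{lem:sweep}
Let $\Lambda$ be downward closed. On a slice that is a copy of $V_m$, the sweep $T^{[\ell]}_\Lambda$ acts as $T^{(m)}$. Moreover,
\begin{align}
    T^{[\ell]}P_\Lambda&=T^{[\ell]}_\Lambda
    &&\text{if $T$ is upper triangular,}\label{eq:upper}\\
    P_\Lambda T^{[\ell]}&=T^{[\ell]}_\Lambda
    &&\text{if $T$ is lower triangular.}\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
The operator $T^{[\ell]}$ does not change the indices in the other directions, and $P_\Lambda$ acts as $P_m$ along the slice. This proves the first claim. An upper triangular $T$ does not raise the level in direction $\ell$, so $T^{[\ell]}$ maps $\cS_\Lambda$ into itself. This is \eqref{eq:upper}, and \eqref{eq:lower} follows by transposition.
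\end{proof}

The slices in one direction partition the unknowns. Therefore, if each section $T^{(m)}$ can be applied at cost $Cn_m$, the sweep costs at most $CN_\Lambda$.

\section{The sparse grid product in two dimensions}\label{sec:2d}

Lemma~\ref{lem:sweep} reduces the problem to finding triangular factors whose sections are cheap to apply. We construct them first in one dimension.

\subsection{One-dimensional Galerkin projection identities}

Let $B$ be a matrix over $R$ all of whose sections are invertible. Its Galerkin projections are
\[
    G_m:=(B^{(m)})^{-1}P_mB,\qquad 0\leq m\leq J,
    \qquad G_{-1}:=0.
\]

\begin{lemma}\label{lem:galerkin}
For $0\leq m\leq J$,
\begin{equation}\label{eq:galerkin}
    G_mP_m=P_m,\qquad
    P_mB(I-G_m)=0,\qquad
    G_{m-1}G_m=G_{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in V_m$ we have $P_mBv=B^{(m)}v$, so $G_mv=v$. Since $G_m$ takes values in $V_m$, we also have $P_mBG_m=B^{(m)}G_m=P_mB$. The third identity is trivial for $m=0$. For $m\geq1$, it follows on multiplying the second from the left by $(B^{(m-1)})^{-1}P_{m-1}$.
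\end{proof}

\begin{proposition}[Triangular factors from Galerkin projections]\label{prop:lu}
Define
\begin{equation}\label{eq:factors}
    U:=\sum_{j=0}^JQ_jG_j,\qquad
    S:=\sum_{j=0}^J(I-G_{j-1})Q_j,\qquad
    L:=BS.
\end{equation}
Then $U$ and $S$ are upper triangular, $L$ is lower triangular, $SU=I$ and $B=LU$. For $v\in V_m$,
\begin{align}
    U^{(m)}v&=Q_mv+\sum_{j=0}^{m-1}Q_j(B^{(j)})^{-1}P_jB^{(m)}v,\label{eq:Um}\\
    S^{(m)}v&=v-\sum_{j=1}^{m}(B^{(j-1)})^{-1}P_{j-1}B^{(j)}Q_jv.\label{eq:Sm}
\end{align}
Furthermore,
\begin{equation}\label{eq:Lm}
    L^{(m)}=B^{(m)}S^{(m)},\qquad
    (U^{(m)})^{-1}=S^{(m)},\qquad
    (L^{(m)})^{-1}=U^{(m)}(B^{(m)})^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1: The factorization.}
We have $Q_jU=Q_jG_j$. The difference $G_j-Q_jG_j$ takes values in $V_{j-1}$, on which $I-G_{j-1}$ vanishes. By \eqref{eq:galerkin},
\[
    SU=\sum_{j=0}^J(I-G_{j-1})Q_jG_j
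      =\sum_{j=0}^J(I-G_{j-1})G_j
      =\sum_{j=0}^J(G_j-G_{j-1})=G_J=I.
\]
Hence $LU=BSU=B$.

\underline{Step 2: Triangularity.}
Let $v\in V_m$. For $j\geq m$ we have $G_jv=v$, so the terms of $Uv$ with $j>m$ vanish, and the term with $j=m$ equals $Q_mv$. For $j<m$ we have $P_jBv=P_jB^{(m)}v$. Thus $Uv\in V_m$ and \eqref{eq:Um} holds.

The terms of $Sv$ with $j>m$ vanish because $Q_jv=0$. For $1\leq j\leq m$ we have $P_{j-1}BQ_j=P_{j-1}B^{(j)}Q_j$. Thus $Sv\in V_m$ and \eqref{eq:Sm} holds.

For $j>m$, the second identity in \eqref{eq:galerkin} gives
\[
    P_mLQ_j=P_mP_{j-1}B(I-G_{j-1})Q_j=0,
\]
so $L$ is lower triangular.

\underline{Step 3: The inverses.}
Since $S$ and $U$ preserve $V_m$, we obtain $L^{(m)}=B^{(m)}S^{(m)}$ and $S^{(m)}U^{(m)}=I$. A one-sided inverse of a square matrix over a commutative ring is two-sided, and \eqref{eq:Lm} follows.
\end{proof}

Formulas \eqref{eq:Um}--\eqref{eq:Lm} use only a bounded number of products and solves on each level. By \eqref{eq:growth}, the whole cost is therefore comparable to the cost on the finest level, even when $L$ and $U$ are dense.

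\begin{proposition}[Cost of the factors]\label{prop:cost}
Let $M$ be solvable, let $K$ be fast, and let $s\geq0$. Then every section of $B:=M+tK$ is invertible over $R_s$. Each of $U^{(m)}$, $L^{(m)}$ and their inverses can be applied to a vector over $R_s$ at cost at most
\begin{equation}\label{eq:1dcost}
    10\gamma\kappa(s+1)\,n_m.
\end{equation}
\end{proposition}

\begin{proof}
Write $x=\sum_{k=0}^sx_kt^k$ and $y=\sum_{k=0}^sy_kt^k$, and put $x_{-1}:=0$. The equation $y=B^{(j)}x$ reads
\begin{equation}\label{eq:recursion}
    y_k=M^{(j)}x_k+K^{(j)}x_{k-1},\qquad 0\leq k\leq s.
\end{equation}
Given $y$, it determines $x_0,\ldots,x_s$ in turn. Hence $B^{(j)}$ is invertible, and both a product and a solve with $B^{(j)}$ cost at most $3\mu n_j$, where $\mu:=\kappa(s+1)$.

Formula \eqref{eq:Um} requires one product on level $m$ and one solve on each level $j<m$. By \eqref{eq:growth}, this costs at most $3\gamma\mu n_m$. Formula \eqref{eq:Sm} requires one product, one solve and one subtraction for each $j$, all on levels at most $j$. This costs at most $7\gamma\mu n_m$. By \eqref{eq:Lm}, each of the remaining operators needs at most one more product or solve on level $m$.
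\end{proof}

\subsection{The two-dimensional algorithm}

Let $A_1$ and $A_2$ be fast. Their sections may be singular, so we factor the shifted matrices
\[
    I+tA_\ell=L_\ell U_\ell,\qquad \ell=1,2,
\]
over $R_2$. Operators in different directions commute. For $v\in\cS_\Lambda$, Lemma~\ref{lem:sweep} therefore gives
\begin{equation}\label{eq:2d}
    P_\Lambda\bigl((I+tA_1)\otimes(I+tA_2)\bigr)v
    =(L_1)^{[1]}_\Lambda(L_2)^{[2]}_\Lambda
     (U_1)^{[1]}_\Lambda(U_2)^{[2]}_\Lambda\, v.
\end{equation}
For real $v$, the coefficient of $t^2$ on the left is the desired product $P_\Lambda(A_1\otimes A_2)v$. The right side consists of four sweeps, each of cost $O(N_\Lambda)$ by Proposition~\ref{prop:cost}. Since $M=I$ in \eqref{eq:recursion}, the solves reduce to products with sections of $A_\ell$.

In the classical recursion, a further direction doubles the number of terms. In \eqref{eq:2d}, it adds two sweeps and one power of $t$.

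\section{The sparse grid product in higher dimensions}\label{sec:d}

We now let $d$ be arbitrary, and allow different downward closed sets $\Lambda$ and $\Lambda'$ for the input and the output.

\subsection{The multidimensional factorization}

\begin{proposition}\label{prop:dfactor}
Let $B_\ell=L_\ell U_\ell$ over $R$ for $1\leq\ell\leq d$, with $L_\ell$ lower triangular and $U_\ell$ upper triangular. Then
\begin{equation}\label{eq:dfactor}
    P_{\Lambda'}(B_1\otimes\cdots\otimes B_d)P_\Lambda
    =\prod_{\ell=1}^d(L_\ell)^{[\ell]}_{\Lambda'}\;
     \prod_{\ell=1}^d(U_\ell)^{[\ell]}_{\Lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Because $R$ is commutative, operators in different directions commute. Hence
\[
    B_1\otimes\cdots\otimes B_d
    =L_1^{[1]}\cdots L_d^{[d]}\,U_1^{[1]}\cdots U_d^{[d]}.
\]
Multiply by $P_\Lambda$ from the right and apply \eqref{eq:upper} to $U_d,\ldots,U_1$ in turn. Then multiply by $P_{\Lambda'}$ from the left and apply \eqref{eq:lower} to $L_1,\ldots,L_d$ in turn.
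\end{proof}

\begin{proposition}[Graded products]\label{prop:graded}
Let $M_1,\ldots,M_d$ be solvable and let $K_1,\ldots,K_d$ be fast. Define real matrices $C_0,\ldots,C_d$ by
\[
    \bigotimes_{\ell=1}^d(M_\ell+tK_\ell)=\sum_{k=0}^dt^kC_k.
\]
For $0\leq s\leq d$ and real $v\in\cS_\Lambda$, the vectors $P_{\Lambda'}C_0v,\ldots,P_{\Lambda'}C_sv$ can be computed at total cost at most
\begin{equation}\label{eq:total}
    10\gamma\kappa\, d(s+1)\,(N_\Lambda+N_{\Lambda'}).
\end{equation}
\end{proposition}

\begin{proof}
Work over $R_s$, factor $B_\ell=M_\ell+tK_\ell$ by Proposition~\ref{prop:lu}, and evaluate \eqref{eq:dfactor} as follows.
\begin{enumerate}
\item For $\ell=d,\ldots,1$, apply \eqref{eq:Um} with $B=B_\ell$ to every slice of $\cS_\Lambda$ in direction $\ell$.
\item Keep the coefficients with levels in $\Lambda\cap\Lambda'$, and set the other coefficients of $\cS_{\Lambda'}$ to zero.
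\item For $\ell=d,\ldots,1$, apply $L_\ell^{(m)}$, as given by \eqref{eq:Sm} and \eqref{eq:Lm}, to every slice of $\cS_{\Lambda'}$ in direction $\ell$.
\end{enumerate}
The result is $\sum_{k=0}^st^kP_{\Lambda'}C_kv$. Summing \eqref{eq:1dcost} over the slices of these $2d$ sweeps gives \eqref{eq:total}.
\end{proof}

\subsection{Operation count in arbitrary dimensions}

The main result is now a matter of choosing $M_\ell$ and $K_\ell$.

\begin{theorem}[Linear cost without an exponential factor]\label{thm:main}
Assume \eqref{eq:growth} in every direction, and let $\Lambda,\Lambda'\subset\mathbb N_0^d$ be finite and downward closed. Let $A_1,\ldots,A_d$ be fast. Then, for every real $v\in\cS_\Lambda$, the product
\[
    P_{\Lambda'}(A_1\otimes\cdots\otimes A_d)\,v
\]
can be computed exactly at cost at most
\[
    10\gamma\kappa\, d(d+1)\,(N_\Lambda+N_{\Lambda'}),
\]
using only additions, subtractions and products with sections of the $A_\ell$. If $d-s$ of the matrices are solvable, then, with the use of their solvers, $d(d+1)$ can be replaced by $d(s+1)$.
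\end{theorem}

\begin{proof}
For $d-s$ solvable factors, take $M_\ell=A_\ell$ and $K_\ell=0$. For the other $s$ factors, take $M_\ell=I$ and $K_\ell=A_\ell$. Then $C_s=A_1\otimes\cdots\otimes A_d$, and Proposition~\ref{prop:graded} applies. The first statement is the case $s=d$, in which every $M_\ell$ in \eqref{eq:recursion} is the identity.
\end{proof}

When all the factors are solvable, the sweeps can also be undone.

\begin{corollary}[Direct solver]\label{cor:solver}
If $A_1,\ldots,A_d$ are solvable, then $P_\Lambda(A_1\otimes\cdots\otimes A_d)$ is invertible on $\cS_\Lambda$. Its inverse can be applied at cost at most $20\gamma\kappa\, dN_\Lambda$.
\end{corollary}

\begin{proof}
Use \eqref{eq:dfactor} with $R=\R$ and $\Lambda'=\Lambda$. By \eqref{eq:Lm}, each of the $2d$ sweeps is invertible slice by slice. Proposition~\ref{prop:cost} with $s=0$ bounds the cost of each inverse.
\end{proof}

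\begin{corollary}[Second order operators]\label{cor:elliptic}
Let $\cS_\Lambda$ be spanned by hierarchical hat functions on $[0,1]^d$. The following bounds hold with absolute constants.
\begin{enumerate}
\item Let $a(\boldsymbol x)=\prod_{\ell}a_\ell(x_\ell)$ with positive integrable $a_\ell$. The mass matrix of $\int a\,uw$, its inverse, and the stiffness matrix of $\int a\,\nabla u\cdot\nabla w$ can each be applied at cost $O(dN_\Lambda)$.
\item Let a bilinear form be a sum of $r$ terms $\int c\,\partial^{\alpha}u\,\partial^{\beta}w$ with $|\alpha|,|\beta|\leq1$, where each $c$ is a product of integrable univariate functions of arbitrary sign. Its Galerkin matrix can be applied at cost $O(rd^2N_\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M_\ell$ and $K_\ell$ be the one-dimensional mass and stiffness matrices with weight $a_\ell$. By Example~\ref{ex:fast}, $M_\ell$ is solvable and $K_\ell$ is fast. The mass and stiffness matrices in $d$ dimensions are $C_0$ and $C_1$. The first part thus follows from Proposition~\ref{prop:graded} with $s=1$ and from Corollary~\ref{cor:solver}. For the second part, apply Theorem~\ref{thm:main} to each term.
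\end{proof}

\begin{remark}[Rounding errors]
These are statements about exact arithmetic. For large $s$, the coefficient of $t^s$ may arise from cancellation between much larger terms. We do not claim a floating point error bound that is polynomial in $d$.
\end{remark}

\section{Lower bounds on locally adaptive index sets}\label{sec:adaptive}

Locally adaptive methods select single basis functions instead of whole levels. The bound \eqref{eq:old} remains valid for them \cite{zeiser,ks}. However, two slices need no longer be nested, so they do not share one sequence of Galerkin projections. This section shows that the obstruction is real, already for the mass matrix.

\subsection{Ancestor closed sets and sweep algorithms}

The hierarchical hat functions on $[0,1]$ form a binary tree, ordered by inclusion of supports. Denote the root by $o$ and its two children by $a$ and $b$. Let $A$ be $24$ times the one-dimensional mass matrix. On $\{o,a,b\}$ it equals
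\begin{equation}\label{eq:mass}
    \begin{pmatrix}8&3&3\\3&4&0\\3&0&4\end{pmatrix}.
\end{equation}
A finite set $\Gamma$ of $d$-tuples of nodes is \emph{ancestor closed} if it is preserved when any entry is replaced by its parent. As before, a slice in direction $\ell$ consists of the elements of $\Gamma$ with prescribed entries in the other directions. We write $P_\Gamma$ for the coordinate projection and set $A_\Gamma:=P_\Gamma A^{\otimes d}P_\Gamma$.

\begin{definition}[Sweep algorithm]
An algorithm with $T$ \emph{sweeps} starts from the input $v^0\in\R^\Gamma$ and computes $v^1,\ldots,v^T\in\R^\Gamma$, the last of which is the output. For each $k$ there is a direction $\ell_k$ such that, on every slice in that direction, $v^k$ is a linear function of the restrictions of $v^0,\ldots,v^{k-1}$ to that slice. These linear functions are arbitrary, and they may depend on $\Gamma$, on $k$ and on the slice.
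\end{definition}

For $\Lambda'=\Lambda$, the algorithm of Theorem~\ref{thm:main} is of this form, with $2d(s+1)$ sweeps. In particular, $2d$ sweeps suffice for the mass matrix on a downward closed set of levels.

\subsection{A sharp bound for sweep algorithms}

\begin{theorem}\label{thm:sweeps}
For every ancestor closed set $\Gamma$, the matrix $A_\Gamma$ can be applied with $3\cdot2^{d-1}-2$ sweeps. For
\[
    \Gamma=\{o,a\}^d\cup\{o,b\}^d,
\]
at least $2^{d-1}$ sweeps are necessary.
\end{theorem}

\begin{proof}
We begin with the lower bound. Put $X:=\{o,a\}^d$ and $Y:=\{o,b\}^d$. These sets meet only in $\boldsymbol o:=(o,\ldots,o)$. Let $\boldsymbol b_\ell$ be the tuple with $b$ in position $\ell$ and $o$ elsewhere. By \eqref{eq:mass}, the block of $A_\Gamma$ with rows in $Y$ and columns in $X$ is
\[
    \begin{pmatrix}8&3\\3&0\end{pmatrix}^{\otimes d},
\]
which is invertible.

Consider an algorithm with $T$ sweeps that computes $A_\Gamma v^0$. Let $v^0$ be supported on $X$ and satisfy the $2T+1$ linear conditions
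\begin{equation}\label{eq:conditions}
    v^0(\boldsymbol o)=0,\qquad
    v^k(\boldsymbol o)=v^k(\boldsymbol b_{\ell_k})=0,\quad 1\leq k\leq T.
\end{equation}
We claim that every $v^k$ vanishes on $Y$. This is clear for $k=0$. For $k\geq1$, take a slice in direction $\ell_k$ that meets $Y$. If one of its prescribed entries is $b$, the slice is contained in $Y$, and $v^k$ vanishes on it by induction. Otherwise all its prescribed entries are $o$. It then meets $Y$ only in $\boldsymbol o$ and $\boldsymbol b_{\ell_k}$, where \eqref{eq:conditions} applies. This proves the claim.

The output therefore vanishes on $Y$, and the invertibility of the block forces $v^0=0$. Hence $2T+1\geq|X|=2^d$, which gives $T\geq2^{d-1}$.

The upper bound is the classical recursion \cite{bz,bungartz}, which we recall. Two hat functions overlap only if they are equal or one is an ancestor of the other. Write $A=A^{\uparrow}+A^{\downarrow}$, where $A^{\uparrow}$ contains the entries whose row is a proper ancestor of their column. Put $Z:=P_\Gamma(I\otimes A^{\otimes(d-1)})P_\Gamma$. Since $\Gamma$ is ancestor closed, $A^\uparrow$ satisfies \eqref{eq:upper} and $A^\downarrow$ satisfies \eqref{eq:lower}, with $\Gamma$ in place of $\Lambda$. Thus
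\[
    A_\Gamma=Z\,(A^{\uparrow})^{[1]}_\Gamma+(A^{\downarrow})^{[1]}_\Gamma\,Z.
\]
The operator $Z$ is a direct sum of mass matrices on ancestor closed sets in dimension $d-1$, and the final addition can be included in the last sweep. The number of sweeps thus satisfies $T_1=1$ and $T_d=2T_{d-1}+2$, so that $T_d=3\cdot2^{d-1}-2$.
\end{proof}

\subsection{Unrestricted algorithms}\label{sec:ov}

Theorem~\ref{thm:sweeps} counts sweeps, and it does not exclude faster algorithms of another kind. For these we have the following reduction. An instance of the \emph{orthogonal vectors problem} consists of two sets $X,Y\subset\{0,1\}^m$ of size $n$. The question is whether $\langle x,y\rangle=0$ for some $x\in X$ and $y\in Y$.

\begin{theorem}\label{thm:ov}
Suppose that, for every ancestor closed $\Gamma\subset\{o,a,b\}^d$, a random access machine can multiply $A_\Gamma$ by an integer vector with $O(d)$-bit entries in time $2^{o(d)}|\Gamma|$. Then for all $c,\varepsilon>0$ there is an integer $g$ with the following property. Any $g^{3m}$ instances of the orthogonal vectors problem with $m=\lceil c\log_2n\rceil$ can be decided together, with error probability at most $1/3$, in time $O(n^{1+\varepsilon})$ per instance.
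\end{theorem}

\begin{proof}
\underline{Step 1: The index set.}
Put $w:=3m$ and $d:=gw$, where $g\geq16$. Encode each $x\in X$ and each $y\in Y$ as a word in $\{a,b\}^w$, bit by bit, using
\[
    x:\quad 0\mapsto aaa,\quad 1\mapsto abb,
    \qquad\qquad
    y:\quad 0\mapsto aab,\quad 1\mapsto baa.
\]
Under this standard embedding, the two words have Hamming distance $m+2\langle x,y\rangle$.

Divide the $d$ directions into $w$ groups of size $g$. There are $g^w$ ways to choose one direction from each group, and we assign a different choice to each instance. Write the words of that instance in the chosen directions, with $o$ in all the others. Let $\Gamma$ be the smallest ancestor closed set containing the resulting tuples.

The number of elements of $\Gamma$ in which exactly $i$ groups consist only of the letter $o$ is at most
\[
    \binom wi\min\bigl\{2ng^w,\ (2g)^{w-i}\bigr\}.
\]
Let $\beta:=2/\log_2g\leq1/2$, and let $H$ be the binary entropy function. Use the first bound for $i\leq\beta w$. For $i>\beta w$, use the second bound together with $g^{-i}\leq4^{-w}$. This gives
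\[
    |\Gamma|\leq 2ng^w2^{H(\beta)w}+g^w.
\]
Choose $g$ so large that $3cH(\beta)\leq\varepsilon/2$. Then $|\Gamma|=O(g^wn^{1+\varepsilon/2})$. The set and its slices can be listed in time $d^{O(1)}|\Gamma|$ by repeatedly taking parents and sorting.

\underline{Step 2: Separating the instances.}
On $\{o,a,b\}$, a direct calculation from \eqref{eq:mass} gives
\[
    E:=\begin{pmatrix}1&-3&-3\\0&8&0\\0&0&8\end{pmatrix},
    \qquad
    E^{\mathsf T}AE=8D,
    \qquad
    D:=\begin{pmatrix}1&0&0\\0&23&-9\\0&-9&23\end{pmatrix}.
\]
The matrix $E$ moves coefficients only to parents. Therefore $E^{\otimes d}$ preserves $\R^\Gamma$, and its restriction $E_\Gamma$ is a product of $d$ sweeps. It follows that
\[
    8^dP_\Gamma D^{\otimes d}P_\Gamma=E_\Gamma^{\mathsf T}A_\Gamma E_\Gamma.
\]
By the hypothesis, $P_\Gamma D^{\otimes d}P_\Gamma$ can be applied to a vector with entries in $\{0,1,2\}$ in time $2^{o(d)}|\Gamma|$.

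An entry of $D^{\otimes d}$ vanishes unless its two tuples have the letter $o$ in the same positions. Tuples from different instances are thus not coupled. Within an instance, the entry for two words at distance $\delta$ is $23^{w-\delta}(-9)^{\delta}$.

\underline{Step 3: Detecting an orthogonal pair.}
At the tuple of each $y$, in each instance, place an independent uniform value $r_y\in\{0,1,2\}$, and put zero elsewhere. Apply $P_\Gamma D^{\otimes d}P_\Gamma$. The output at the tuple of $x$, divided by $(-9)^m$, is
\[
    \sum_{y\in Y}r_y\,23^{2m-2\langle x,y\rangle}\,81^{\langle x,y\rangle}
    \equiv\sum_{y\in Y:\ \langle x,y\rangle=0}r_y\pmod 3.
\]
This residue is zero if $x$ has no orthogonal partner. Otherwise it is nonzero with probability $2/3$. After $d+1$ independent repetitions, the probability of an error in some instance is at most $g^w3^{-d-1}\leq1/3$. Since $d=O(\log n)$, the total time is $n^{o(1)}|\Gamma|=O(g^wn^{1+\varepsilon})$.
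\end{proof}

\begin{remark}
The polynomial method solves a single instance in time $n^{2-1/O(\log c)}$ \cite{awy}. A bound $O(n^{1+\varepsilon})$ for single instances, with $\varepsilon<1$ and for all $c$, would refute the strong exponential time hypothesis \cite{williams}. The bound in Theorem~\ref{thm:ov} is amortized over a number of instances that grows with $c$, and we do not know whether it contradicts that hypothesis. The theorem is thus evidence of hardness and not an unconditional lower bound.
\end{remark}

\section{Examples}\label{sec:examples}

The examples below are exact calculations. We report no timings.

\subsection{A singular example in two dimensions}

Take one basis function on each of the levels $0$ and $1$, let $\Lambda=\{00,10,01\}$, and let
\[
    A_1=A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The product \eqref{eq:product} maps $(v_{00},v_{10},v_{01})$ to $(0,v_{01},v_{10})$. A sweep with $A_1$ followed by a sweep with $A_2$ returns $(0,0,v_{10})$, because the contribution of $v_{01}$ would have to pass through the missing index $11$. The matrix has no factorization into a lower times an upper triangular matrix, since it is invertible and its first entry is zero.

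For $I+tA_\ell$, formula \eqref{eq:factors} gives
\[
    U=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
    L=\begin{pmatrix}1&0\\t&1-t^2\end{pmatrix}.
\]
The two sweeps with $U$ replace $v_{00}$ by $z:=v_{00}+tv_{10}+tv_{01}$. The two sweeps with $L$ then produce
\[
    \bigl(z,\quad v_{10}+tv_{00}+t^2v_{01},\quad v_{01}+tv_{00}+t^2v_{10}\bigr).
\]
The coefficient of $t^2$ is $(0,v_{01},v_{10})$, as required.

\subsection{Sweep counts in higher dimensions}

Table~\ref{tab:sweeps} compares the numbers of sweeps. Each sweep of the new algorithm is more expensive than a classical one, by a factor that does not depend on $d$.

\begin{table}[htbp]
\centering
\caption{Number of real sweeps for one product on a downward closed set of levels.}
\label{tab:sweeps}
\begin{tabular}{lcrrrr}
\toprule
Algorithm & Sweeps & $d=4$ & $d=6$ & $d=10$ & $d=20$\\
\midrule
Classical recursion & $3\cdot2^{d-1}-2$ & 22 & 94 & 1534 & 1572862\\
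Theorem~\ref{thm:main}, fast factors & $2d(d+1)$ & 40 & 84 & 220 & 840\\
Theorem~\ref{thm:main}, solvable factors & $2d$ & 8 & 12 & 20 & 40\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:conclusions}

On every downward closed set of levels, a tensor product of fast one-dimensional matrices can be applied exactly in $O(d^2N)$ operations, and in $O(dN)$ operations when the factors are solvable. The factor $2^d$ in the unidirectional principle is therefore unnecessary for regular, anisotropic and dimension-adaptive sparse grids. On locally adaptive grids it cannot be removed by any algorithm made of sweeps.

Two questions are left open. One is whether the general algorithm has a version whose rounding errors grow only polynomially in $d$. The other is the cost of unrestricted algorithms on locally adaptive grids, for which Theorem~\ref{thm:ov} gives only a reduction.

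\begin{thebibliography}{99}

\bibitem{awy} A.~Abboud, R.~Williams, and H.~Yu. More applications of the polynomial method to algorithm design. In \emph{Proc. SODA}, 2015.

\bibitem{bz} R.~Balder and C.~Zenger. The solution of multidimensional real Helmholtz equations on sparse grids. \emph{SIAM J. Sci. Comput.}, 17:631--646, 1996.

\bibitem{bhkk} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto. The fast intersection transform with applications to counting paths. arXiv:0809.2489, 2008.

\bibitem{bungartz} H.-J.~Bungartz. A multigrid algorithm for higher order finite elements on sparse grids. \emph{Electron. Trans. Numer. Anal.}, 6:63--77, 1997.

\bibitem{bg} H.-J.~Bungartz and M.~Griebel. Sparse grids. \emph{Acta Numer.}, 13:147--269, 2004.

\bibitem{feuer} C.~Feuers\"anger. \emph{Sparse Grid Methods for Higher Dimensional Approximation}. PhD thesis, Universit\"at Bonn, 2010.

\bibitem{hallatschek} K.~Hallatschek. Fouriertransformation auf d\"unnen Gittern mit hierarchischen Basen. \emph{Numer. Math.}, 63:83--97, 1992.

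\bibitem{hp} D.~Holzm\"uller and D.~Pfl\"uger. Fast sparse grid operations using the unidirectional principle: a generalized and unified framework. In \emph{Sparse Grids and Applications -- Munich 2018}. Springer, 2021.

\bibitem{huang} J.~Huang. The sharp CFL condition of the piecewise constant sparse grid discontinuous Galerkin method for high-dimensional transport equations. arXiv preprint, September 2026.

\bibitem{hc} J.~Huang and Y.~Cheng. An adaptive multiresolution discontinuous Galerkin method with artificial viscosity for scalar hyperbolic conservation laws in multidimensions. \emph{SIAM J. Sci. Comput.}, 42:A2943--A2973, 2020.

\bibitem{ks} S.~Kestler and R.~Stevenson. Fast evaluation of system matrices w.r.t.\ multi-tree collections of tensor product refinable basis functions. \emph{J. Comput. Appl. Math.}, 260:103--116, 2014.

\bibitem{owhadi} H.~Owhadi. Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games. \emph{SIAM Rev.}, 59:99--149, 2017.

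\bibitem{sy} J.~Shen and H.~Yu. Efficient spectral sparse grid methods and applications to high-dimensional elliptic problems. \emph{SIAM J. Sci. Comput.}, 32:3228--3250, 2010.

\bibitem{strassen} V.~Strassen. Vermeidung von Divisionen. \emph{J. Reine Angew. Math.}, 264:184--202, 1973.

\bibitem{williams} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.}, 348:357--365, 2005.

\bibitem{wc} R.~Wodraszka and T.~Carrington. Using a pruned, nondirect product basis in conjunction with the multi-configuration time-dependent Hartree (MCTDH) method. \emph{J. Chem. Phys.}, 145:044110, 2016.

\bibitem{ysm} M.~Yadav, D.~Sheldon, and C.~Musco. Kernel interpolation with sparse grids. In \emph{Proc. NeurIPS}, 2022.

\bibitem{zeiser} A.~Zeiser. Fast matrix-vector multiplication in the sparse-grid Galerkin method. \emph{J. Sci. Comput.}, 47:328--346, 2011.

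\bibitem{zenger} C.~Zenger. Sparse grids. In \emph{Parallel Algorithms for Partial Differential Equations}, pages 241--251. Vieweg, 1991.

\end{thebibliography}

\end{document}
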